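\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hilbert series of reduced jet schemes]{Hilbert series of reduced jet schemes of generic, symmetric and Pfaffian determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a variety of generic, symmetric or skew-symmetric matrices of bounded rank, in characteristic zero. We give a closed formula for the Hilbert series of the whole reduced $k$th jet scheme of $X$, for all sizes, ranks and orders. Its first term, the $(k+1)$th power of the Hilbert series of $X$, is shown to be the Hilbert series of the principal component, as Xu and Zuo proved for generic matrices. We also decide exactly when the jet scheme is reduced, and find its multiplicity along each component. The proof transposes Young diagrams, which turns coordinate rings into fusion products for a current algebra.
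\end{abstract}

\maketitle
\parskip=.3em

\section{Introduction}\label{s1}

The $k$th jet scheme of a variety parametrizes its points with values in $K[t]/(t^{k+1})$. These schemes have been used to measure singularities since the work of Nash, but their coordinate rings are understood in few examples. We study them for the three classical families of determinantal varieties.

We work over an algebraically closed field $K$ of characteristic zero. Let $M$ be the space of
\begin{itemize}
\item[(G)] all $m\times n$ matrices, where $m\le n$; or
\item[(S)] symmetric $m\times m$ matrices; or
\item[(A)] skew-symmetric $n\times n$ matrices, where $m=\lfloor n/2\rfloor$.
\end{itemize}
In case (A), \emph{rank} means half the usual rank, a \emph{$j$-minor} is the Pfaffian of a principal $2j\times 2j$ submatrix, and a \emph{diagonal entry} $y$ is a diagonal block $\left(\begin{smallmatrix}0&y\\-y&0\end{smallmatrix}\right)$. Diagonal matrices are padded with zeros when necessary. Let $\cL_r\subset M$ be the variety defined by the $r$-minors. We write $J_k(\cL_r)$ for its $k$th jet scheme and $P_k(\cL_r)$ for the principal component. All coordinates have degree one, and
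\[
H_a=H_{\cL_{a+1}}(z)\qquad(0\le a\le m)
\]
denotes the Hilbert series of the matrices of rank at most $a$. Thus $H_0=1$ and $H_m=(1-z)^{-\dim M}$. The series $H_a$ are classical; see \cite{CH} for case (G).

The earlier computations concern case (G). The first jets of rank one matrices were treated by Gr\"obner bases and shellings.

\begin{theorem}[\cite{KS2}, \cite{Jo}, \cite{GJS}]\label{t1.1}
In case \textup{(G)}, $H_{J_1(\cL_2)}(z)=H_1^2+H_m-H_2$.
\end{theorem}

The equality $H_{J_k(\cL_m)}(z)=H_{m-1}^{k+1}$ was obtained in \cite{CZ} for $m=n$ and for $(m,k)=(3,1)$, and in \cite{CXZ} for $(m,k)=(2,2)$. Xu and Zuo then proved the following statement, conjectured in \cite{CZ}.

\begin{theorem}[\cite{XZ}, Main Theorem]\label{t1.2}
In case \textup{(G)}, $H_{P_k(\cL_r)}(z)=H_{r-1}^{k+1}$.
\end{theorem}

For $1<r<m$, this describes one of the $k+2-\lceil (k+1)/r\rceil$ components found by Docampo \cite{Do}, and often not the largest one. We treat the union of all components, in all three cases.

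Let $\epsilon$ be a sequence of integers $0\le\epsilon_1\le\dots\le\epsilon_m\le k+1$. Denote by $Y_\epsilon\subset J_k(M)$ the closure of the set of matrices $A\diag(t^{\epsilon_1},\dots,t^{\epsilon_m})B$, where $A,B$ are invertible over $K[t]/(t^{k+1})$, and $B=A^T$ in cases (S) and (A). For an integer $p$ with $(k+1)/r\le p\le k+1$, write
\[
k+1=u_p\,p+c_p,\qquad 1\le c_p\le p.
\]
Then $0\le u_p\le r-1$. Put $Z_p=Y_\epsilon$ for $\epsilon=(0,\dots,0,c_p,p,\dots,p)$, with $r-u_p-1$ zeros.

\begin{mainthm}
In each of the cases \textup{(G)}, \textup{(S)}, \textup{(A)}, the following hold for all $1\le r\le m$ and $k\ge0$.
\begin{enumerate}
\item The Hilbert series of $P_k(\cL_r)$ is $H_{r-1}^{k+1}$.
\item The Hilbert series of $J_k(\cL_r)_{\mathrm{red}}$ is
\[
H_{r-1}^{k+1}+(H_m-H_r)\sum_{(k+1)/r\,\le\, p\,\le\, k}H_{r-u_p-1}^{\,c_p}\,H_{r-u_p}^{\,p-c_p}\,H_m^{\,k-p}.
\]
\item $J_k(\cL_r)$ is reduced if and only if $k\le1$, $r=1$ or $r=m$.
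\item If $1<r<m$, the irreducible components of $J_k(\cL_r)$ are the $Z_p$, and its multiplicity along $Z_p$ is $\binom{p}{c_p}$.
\end{enumerate}
\end{mainthm}

For example, Theorem \ref{t1.1} extends to every $r\ge2$ and to all three cases as
\[
H_{J_1(\cL_r)}(z)=H_{r-1}^2+H_{r-2}(H_m-H_r).
\]
To glue the components we need to know their scheme-theoretic intersections. These come from the next theorem, in which $\Delta^{(l)}$ is the coefficient of $t^l$ in the untruncated polynomial $\Delta(X^{(0)}+X^{(1)}t+\dots+X^{(k)}t^k)$.

\begin{theorem}\label{t1.3}
In all three cases, the prime ideal of $Y_\epsilon$ is generated by the $\Delta^{(l)}$, where $\Delta$ is a $j$-minor, $1\le j\le m$, and $l<\epsilon_1+\dots+\epsilon_j$. Moreover,
\[
H_{Y_\epsilon}(z)=\prod_{i=0}^{k}H_{\#\{j\,:\,\epsilon_j\le i\}}.
\]
\end{theorem}

In case (G), the orbits and their closures were described in \cite{Do}, set-theoretic equations of the components are in \cite[Theorem C]{CZ}, and the jet ideal was shown to be prime for $r=m=n$ in \cite{KS1}. Irreducibility in case (A) was studied in \cite{DS}. Arc spaces in cases (G) and (A) are treated in \cite{LS}.

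\begin{remark}
The proof in \cite{XZ} relies on the normality of nilpotent orbit closures in $\mathfrak{gl}_n$. Their analogues for case (S) are usually not normal \cite{Tr}. We use instead the transposition of polynomial functors \cite{SS}, Naoi's presentation of fusion products \cite{Na3}, and a character formula of Lakshmibai, Littelmann and Magyar \cite{LLM}. For other links between current algebras and arc spaces, see \cite{FKM}, \cite{DF} and \cite{SO}.
\end{remark}

\begin{remark}
When $k\ge2$ and $1<r<m$, we do not determine the Hilbert series of the nonreduced scheme $J_k(\cL_r)$. Part (4) gives only its leading term at $z=1$, which is that of $\sum_p\binom{p}{c_p}H_{Z_p}(z)$.
\end{remark}

Section \ref{s2} collects what we need about jets, polynomial functors and current algebras. Theorem \ref{t1.3} and the main theorem are proved in Section \ref{s3}.

\section{Preliminaries}\label{s2}

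\subsection{Jets of matrices.}

Put $N=k+1$. The scheme $J_k(M)$ is the affine space of matrices $X(t)=\sum_{l=0}^kX^{(l)}t^l$ with $X^{(l)}\in M$. Inside it, $J_k(\cL_r)$ is cut out by the $\Delta^{(l)}$ with $\Delta$ an $r$-minor and $l<N$. The jets for which $X^{(0)}$ is a smooth point of $\cL_r$ form an irreducible open subset. Its closure, with the reduced structure, is $P_k(\cL_r)$.

By the Smith normal form, or its skew-symmetric version, every $X(t)$ has exponents $0\le\gamma_1\le\dots\le\gamma_m\le\infty$ such that its $j$-minors generate the ideal $(t^{\gamma_1+\dots+\gamma_j})$ of $K[[t]]$.

\subsection{Transposition of polynomial functors.}\label{s2.2}

A polynomial functor of degree $d$ has the form $\Phi(V)=\Phi_d\otimes_{\mathfrak S_d}V^{\otimes d}$ for a representation $\Phi_d$ of the symmetric group. Its \emph{transpose} $\overline\Phi$ is obtained by twisting $\Phi_d$ with the sign character. Equivalently, $\overline\Phi(V)$ is the value of $\Phi$ on $V$ regarded as an odd super vector space. We extend this to direct sums, and to functors of two spaces $V,V'$ by transposing in both.

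\begin{lemma}[see \cite{SS}, Section 7]\label{l2.1}
Transposition is an exact involution compatible with tensor products. It sends the Schur functor $\mathbb S_\nu$ to $\mathbb S_{\nu'}$, where $\nu'$ is the conjugate partition. It sends the algebra $\Sym(\Phi)$ to $\Sym(\overline\Phi)$ if $\Phi$ has even total degree, and to $\bigwedge\overline\Phi$ if $\Phi$ has odd total degree.
\end{lemma}

A functor of degree $d$ is determined by the $GL(V)$-module $\Phi(V)$ as soon as $\dim V\ge d$. So an isomorphism of functors, an equality of subfunctors, or the injectivity of a map may be checked after transposition, on any family of spaces of unbounded dimension.

Let $E=M^*$, and let $E_j\subset\Sym^jE$ be the span of the $j$-minors. These are the functors in the following table \cite[Chapter 6]{We}.
\[
\begin{array}{c|c|c|c|c|c|c}
&P&E&E_j&\overline E&\overline E_j&\fg\\ \hline
\text{(G)}&V\oplus V'&V\otimes V'&\bigwedge^jV\otimes\bigwedge^jV'&V\otimes V'&S^jV\otimes S^jV'&\mathfrak{sl}(V\oplus V'^*)\\
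\text{(S)}&V&S^2V&\mathbb S_{(2^j)}V&\bigwedge^2V&\mathbb S_{(j,j)}V&\mathfrak{so}(V\oplus V^*)\\
\text{(A)}&V\otimes K^2&\bigwedge^2V&\bigwedge^{2j}V&S^2V&S^{2j}V&\mathfrak{sp}(V\oplus V^*)
\end{array}
\]
The quadratic map $q:P^*\to M$ given by $ab^T$, $aa^T$ or $ab^T-ba^T$ parametrizes the matrices of rank at most one. It induces an inclusion $E\subset S^2P$, whose transpose is $\overline E\subset\bigwedge^2P$.

\subsection{Current algebras and fusion products.}\label{s2.3}

In this subsection and the next, $K=\mathbb C$ and $\dim P=2\rho\ge4$, with $\dim V=\dim V'$ in case (G). The Lie algebra $\fg$ in the table is simple of type $A_{2\rho-1}$, $D_{2\rho}$ or $C_\rho$. It acts naturally on $P\oplus P^*$, which gives a graded inclusion
\[
\fg=\overline E\oplus\fl\oplus\overline E^{\,*}\ \subset\ \textstyle\bigwedge^2P\oplus\mathfrak{gl}(P)\oplus\bigwedge^2P^*=\mathfrak{so}(P\oplus P^*).
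\]
The Levi subalgebra $\fl$ has the same image in $\operatorname{End}(\overline E)$ as $\mathfrak{gl}(V)$, or as $\mathfrak{gl}(V)\oplus\mathfrak{gl}(V')$ in case (G).

Choose a Cartan subalgebra in $\fl$ and a Borel subalgebra containing it in $\fp=\fl\oplus\overline E^{\,*}$. Let $\alpha$ be the simple root outside $\fl$, with Chevalley generators $e,f$ and fundamental weight $\omega$. Long roots have square length $2$. The following facts are read off from the three root systems.
\begin{itemize}
\item The root $\alpha$ is long and has coefficient one in the highest root.
\item As a character of $\fl$, $\omega=-\frac12\tr_P$.
\item The weight $2\omega$ is a sum of $\rho$ orthogonal long roots, so $(\omega,\omega)=\rho/2$.
\item The element $f$ is a highest weight vector of the $\fl$-module $\overline E$, so $\overline E_j=U(\fl)f^j$.
\end{itemize}
We write $L(a\omega)$ for the simple $\fg$-module with highest weight $a\omega$.

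Let $\fg[t]=\fg\otimes K[t]$. For $d\ge0$, let $\mathbb M_d$ be the $\fg[t]$-module induced from the character $\fp[t]\to\fp\to\fl\xrightarrow{d\omega}K$, where the first map sets $t=0$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathbb M_d=\Sym(\overline E[t])$, with generator $1$. Put $F=\sum_{l\ge0}(f\otimes t^l)w^{-l-1}$, and let $[w^{-i}]$ extract the coefficient of $w^{-i}$. We need the case of Naoi's theorem in which all factors belong to the node $\alpha$.

\begin{theorem}[\cite{Na3}, Theorem B]\label{t2.2}
Let $\mu=(\mu_1,\dots,\mu_s)$ be a partition of $d$. The quotient of $\mathbb M_d$ by the submodule generated by
\[
[w^{-i}]F^j\qquad\Big(j\ge1,\ \ i>\sum_{b}\min(j,\mu_b)\Big)
\]
is isomorphic to the fusion product $KR_{\mu_1}*\dots*KR_{\mu_s}$. Here $KR_a$ is the finite-dimensional Kirillov--Reshetikhin module with highest weight $a\omega$.
\end{theorem}

A fusion product \cite{FeL} is the graded module associated with a $\fg$-stable filtration of the tensor product. We use only that it is isomorphic to the tensor product as a $\fg$-module.

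\subsection{Demazure modules.}

Let $\widehat\fg$ be the untwisted affine algebra of $\fg$, with Borel subalgebra $\widehat{\mathfrak b}$, basic weight $\Lambda_0$ and null root $\delta$; see \cite{Ka}. For $\tau$ in the extended affine Weyl group, let $\mathcal D_\tau$ be the Demazure operator. For a dominant integral weight $\Lambda$, let $v(\tau\Lambda)$ be an extremal vector of weight $\tau\Lambda$ in the corresponding simple integrable highest weight module.

\begin{theorem}[\cite{LLM}; see \cite{Na2}, Section 2, for this form]\label{t2.3}
Let $\Lambda^1,\dots,\Lambda^s$ be dominant integral weights, and suppose $\ell(\tau_1\cdots\tau_s)=\sum_i\ell(\tau_i)$. Then the $\widehat{\mathfrak b}$-module generated by $v(\tau_1\Lambda^1)\otimes v(\tau_1\tau_2\Lambda^2)\otimes\dots\otimes v(\tau_1\cdots\tau_s\Lambda^s)$ has character
\[
\mathcal D_{\tau_1}\Big(e^{\Lambda^1}\mathcal D_{\tau_2}\big(e^{\Lambda^2}\cdots\mathcal D_{\tau_s}(e^{\Lambda^s})\big)\Big).
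\]
\end{theorem}

For $d\ge1$, let $\widehat L_d$ be the simple module with highest weight $\Lambda_0$ if $d$ is even, and $\Lambda_0+\omega$ if $d$ is odd. Translating by $2\lfloor d/2\rfloor\omega$, we find an extremal vector $v_d\in\widehat L_d$ of weight
\begin{equation}\label{eq1}
\Lambda_0+d\omega-\kappa_d\delta,\qquad\kappa_d=\rho\lfloor d^2/4\rfloor .
\end{equation}
The next computation follows Fourier and Littelmann \cite{FoL}; compare also \cite{Na1}.

\begin{prop}\label{p2.4}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition with conjugate $\mu=(\mu_1,\dots,\mu_s)$. Then
\[
\dim U(\fg[t])(v_{\lambda_1}\otimes\dots\otimes v_{\lambda_\ell})\ \ge\ \prod_{i}\dim L(\mu_i\omega).
\]
\end{prop}
\begin{proof}
Let $w_0$ be the longest element of the finite Weyl group, and let $\tau$ be the translation by $w_0\omega$. Apply Theorem \ref{t2.3} with $\tau_i=\tau$ and $\Lambda^i=(\mu_i-\mu_{i+1})\Lambda_0$, where $\mu_{s+1}=0$. Shifts by $\delta$ do not affect the action of $\fg[t]$, so we work modulo $\delta$.

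The vector $v(\tau^i\Lambda^i)$ can be realized as the $(\mu_i-\mu_{i+1})$th tensor power of $w_0v_i$. This exponent is the number of parts of $\lambda$ equal to $i$. The module in the statement is stable under $\widehat{\mathfrak b}$ and under a lift of $w_0$, so it contains a copy of the module in Theorem \ref{t2.3}.

Since $\alpha$ is long and has coefficient one in the highest root, we have $\tau=w_1\pi$. Here $\pi$ is a diagram automorphism with $\pi\Lambda_0=\Lambda_0+\omega$, and $w_1$ is an element of the finite Weyl group with $w_1\omega=w_0\omega$. Hence $\mathcal D_\tau(e^{a\Lambda_0})=e^{a\Lambda_0}\ch L(a\omega)$. Modulo $\delta$, characters of finite-dimensional $\fg$-modules are invariant under the extended affine Weyl group, so multiplication by them commutes with $\mathcal D_\tau$. Evaluating the character from the inside out gives $e^{\mu_1\Lambda_0}\prod_i\ch L(\mu_i\omega)$.
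\end{proof}

\section{Proof of the main theorem}\label{s3}

Steps 1--3 prove Theorem \ref{t1.3}, and Steps 4--6 deduce the main theorem.

\medskip
\noindent\textbf{Step 1. A functorial form of Theorem \ref{t1.3}.}

Let $S=\Sym(E[t])$. For $x\in E$, put $F_x=\sum_{l\ge0}(x\otimes t^l)w^{-l-1}$, and extend this to an algebra homomorphism $\Delta\mapsto F_\Delta$ on $\Sym(E)$. Let $\lambda$ be any partition, with conjugate $\mu$, and set
\[
\sigma_j=\lambda_1+\dots+\lambda_j=\sum_b\min(j,\mu_b).
\]
Let $I_\lambda\subset S$ be the ideal generated by all $[w^{-i}]F_\Delta$ with $j\ge1$, $\Delta\in E_j$ and $i>\sigma_j$. Let $I_\lambda^{\le r}$ be the ideal generated by those with $j\le r$.

Write $(\ )_-$ for the part of a series involving negative powers of $w$. For each $i$, let $a_i(w)$ be a generic $P^*$-valued polynomial of degree less than $\lambda_i$. Define an algebra homomorphism
\[
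\varphi_\lambda:S\to\bigotimes_i\Sym(P\otimes K^{\lambda_i}),\qquad
F_x\mapsto\Big(\sum_iw^{-\lambda_i}\,x\big(q(a_i(w))\big)\Big)_-\quad(x\in E).
\]
For $\lambda=(d)$, let $y_0,\dots,y_{d-1}$ be the copies of $y\in P$. If $x=\sum yy'\in S^2P$, then
\begin{equation}\label{eq2}
\varphi_{(d)}(x\otimes t^l)=\sum\ \sum_{i+i'=d-1-l}y_i\,y'_{i'} .
\end{equation}
All these constructions are functorial.

Each $q(a_i(w))$ has rank at most one. So the $j$-minors of $\sum_iw^{-\lambda_i}q(a_i(w))$ have poles of order at most $\sigma_j$ at $w=0$. By the expansion of a minor of a sum, this remains true after subtracting a polynomial matrix. Hence $I_\lambda\subset\ker\varphi_\lambda$.

\begin{prop}\label{p3.1}
For every partition $\lambda$:
\begin{enumerate}
\item[(a)] $S/I_\lambda\simeq\bigotimes_i\Sym(E)/(E_{\mu_i+1})$ as polynomial functors;
\item[(b)] $I_\lambda=\ker\varphi_\lambda$.
\end{enumerate}
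\end{prop}

\begin{proof}[Proof of Theorem \ref{t1.3}, assuming Proposition \ref{p3.1}]
Take $\lambda_j=N-\epsilon_j$ for $1\le j\le m$. Since $\lambda_1\le N$, the ideal $I_\lambda$ contains $E\otimes t^NK[t]$. Identify the quotient of $S$ by these variables with $K[J_k(M)]$ through $x\otimes t^l=x^{(k-l)}$. Then $F_\Delta=w^{-jN}\Delta(X(w))$ for a $j$-minor $\Delta$, so $I_\lambda$ becomes the ideal in the theorem.

The map $\varphi_\lambda$ becomes the pullback along
\[
(a_i)\mapsto\sum_it^{\epsilon_i}q(a_i(t))\bmod t^N .
\]
The image consists of the matrices $A\diag(t^{\epsilon_1},\dots,t^{\epsilon_m})B$ as in the definition of $Y_\epsilon$, but with $A,B$ not required to be invertible. Its closure is $Y_\epsilon$, so (b) gives the first assertion. The second follows from (a), because $\mu_{N-i}=\#\{j:\epsilon_j\le i\}$.
\end{proof}

The functors and maps above are defined over $\mathbb Q$. In statements about them we may therefore take $K=\mathbb C$, transpose, and choose the spaces as in Section \ref{s2.3}. We put $d=|\lambda|$ and identify $\overline S=\Sym(\overline E[t])$ with $\mathbb M_d$, so that $F=F_f$.

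\medskip
\noindent\textbf{Step 2. The transpose of $S/I_\lambda$ is a fusion product.}

\begin{lemma}\label{l3.2}
The ideal $\overline I_\lambda^{\,\le r}$ is the $\fg[t]$-submodule of $\mathbb M_d$ generated by the vectors $[w^{-i}]F^j$ with $1\le j\le r$ and $i>\sigma_j$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be this ideal, let $\mathcal R$ be the span of these vectors, and let $\mathfrak q=\overline E[t]\oplus\fl$. Since $\overline E_j=U(\fl)f^j$, we have $\mathcal I=U(\mathfrak q)\mathcal R$. As $\fg[t]U(\mathfrak q)\subset U(\mathfrak q)\fg[t]$, it is enough to prove $\fg[t]\mathcal R\subset\mathcal I$. So we must show that, modulo $\mathcal I$, the series $(x\otimes t^l)F^j$ has a pole of order at most $\sigma_j$ for $j\le r$. This is clear when $x\otimes t^l\in\mathfrak q$.

For $x\in\fl$ and $l\ge1$, we have
\[
(x\otimes t^l)F^j=jF^{j-1}(w^lF_{[x,f]})_-\in w^lF_{x\cdot f^j}+F^{j-1}\overline S[w].
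\]
The bound holds because $x\cdot f^j\in\overline E_j$ and $\sigma_{j-1}\le\sigma_j$.

If $x\in\overline E^{\,*}$ is a root vector for a root $\beta\ne\alpha$, then $x\otimes t^l$ kills $F^j$. Indeed, $d\omega-j\alpha+\beta$ is not a weight of $\mathbb M_d$.

It remains to treat $x=e$. From $[[e,f],f]=-2f$ we get $[[e\otimes t^l,F],F]=2\,\partial_w(w^lF)_-$. Therefore
\begin{equation}\label{eq3}
(e\otimes t^l)F^j=\delta_{l,0}\,jd\,w^{-1}F^{j-1}+j(j-1)F^{j-2}\,\partial_w(w^lF)_- .
\end{equation}
For $l\ge1$ this is zero if $j=1$. If $j\ge2$, it lies in
\[
j\big(l(j-1)w^{l-1}+w^l\partial_w\big)F^{j-1}+F^{j-2}\overline S[w],
\]
and so has a pole of order at most $\sigma_{j-1}$ modulo $\mathcal I$. For $l=0$, formula \eqref{eq3} reads
\[
e\cdot[w^{-i}]F^j=j(d-i+1)\,[w^{-(i-1)}]F^{j-1}.
\]
If $i>\sigma_j$, then either $i-1>\sigma_{j-1}$, or $i-1=\sigma_{j-1}=\sigma_j=d$. In both cases the right side lies in $\mathcal I$.
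\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}(a)]
By Lemma \ref{l3.2} and Theorem \ref{t2.2}, $\overline S/\overline I_\lambda\simeq\bigotimes_iKR_{\mu_i}$ as $\fg$-modules. For $\lambda=(1^a)$, the ideal $I_\lambda$ is generated by $E\otimes tK[t]$ and $E_{a+1}$. Hence $KR_a=\Sym(\overline E)/(\overline E_{a+1})$. This finite-dimensional module is generated over $\fg$ by a highest weight vector, so it is $L(a\omega)$. Thus
\begin{equation}\label{eq4}
\overline S/\overline I_\lambda\simeq\bigotimes_i\Sym(\overline E)/(\overline E_{\mu_i+1})\simeq\bigotimes_iL(\mu_i\omega).
\end{equation}
On the first two modules, $\fl$ acts by the natural action twisted by the same character $d\omega$. Removing the twist and transposing back proves (a).
\end{proof}

\medskip
\noindent\textbf{Step 3. The ideal $I_\lambda$ is prime.}

We use a finite-dimensional piece of the spin representation of an affine algebra \cite{KP}. Let $T=K[t]/(t^d)$. Give $(P\oplus P^*)\otimes T$ the nondegenerate symmetric form obtained by taking the coefficient of $t^{d-1}$ in the $T$-bilinear form. The algebra $\fg[t]$ preserves it, and therefore acts on the spin module
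\[
\Sigma_d=\textstyle\bigwedge(P\otimes T).
\]
Put $y_i=y\otimes t^{d-1-i}$ for $y\in P$. For $x=\sum y\wedge y'\in\overline E$, the element $x\otimes t^l$ acts as multiplication by $\sum\sum_{i+i'=d-1-l}y_i\wedge y'_{i'}$. This is the transpose of \eqref{eq2}.

The vector $1\in\Sigma_d$ is killed by $\overline E^{\,*}[t]$, and $\mathfrak{gl}(P\otimes T)$ acts on it by $-\frac12\tr$. So $t\fl[t]$ kills it and $\fl$ acts on it by $d\omega$. It follows that, for every $\lambda$, the map $\overline\varphi_\lambda$ is the $\fg[t]$-homomorphism
\[
\mathbb M_{|\lambda|}\to\bigotimes_i\Sigma_{\lambda_i},\qquad 1\mapsto1\otimes\dots\otimes1 .
\]

\begin{lemma}\label{l3.3}
There is an isomorphism of $\fg[t]$-modules from $U(\fg[t])v_d\subset\widehat L_d$ onto $U(\fg[t])1\subset\Sigma_d$ which sends $v_d$ to $1$.
\end{lemma}
\begin{proof}
Adding a nonzero weight of $\fp[t]$ to the weight \eqref{eq1} increases its square length. The result is then not a weight of $\widehat L_d$ \cite[Proposition 11.4]{Ka}. So there is a homomorphism $\mathbb M_d\to\widehat L_d$ with $1\mapsto v_d$.

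By integrability, its kernel contains $f^i=[w^{-i}]F^i$ for all $i>d$. Formula \eqref{eq3} with $l=1$ gives
\[
(e\otimes t)\cdot[w^{-i}]F^j=j(j-1-i)\,[w^{-i}]F^{j-1}.
\]
By descending induction on $j$, the kernel contains $[w^{-i}]F^j$ for all $1\le j\le i$ and $i>d$. For $j>i$ this coefficient is zero. Hence $\overline S/\overline I_{(d)}$ maps onto $U(\fg[t])v_d$. By \eqref{eq4} and Proposition \ref{p2.4}, this map is an isomorphism. Since $\overline I_{(d)}\subset\ker\overline\varphi_{(d)}$, we obtain a surjection $U(\fg[t])v_d\to U(\fg[t])1$.

Suppose that its kernel is nonzero. The positive nilpotent subalgebra of $\widehat\fg$ lies in $\fg[t]$, so the kernel contains the highest weight vector of $\widehat L_d$. It therefore contains the $\fg$-module generated by that vector, which is the top graded piece of $\widehat L_d$. By \eqref{eq1}, $\overline\varphi_{(d)}$ then vanishes on all elements of $t$-degree $\kappa_d$.

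By our choice of dimensions, some $\eta\in\overline E\subset\bigwedge^2P$ is nondegenerate. The element
\[
\prod_{0\le i<\lfloor d/2\rfloor}(\eta\otimes t^{d-1-2i})^\rho
\]
has $t$-degree $\kappa_d$. Let $P_i=\{y_i:y\in P\}$. Modulo the ideal generated by $P_0,\dots,P_{i-1}$, the image of $\eta\otimes t^{d-1-2i}$ is the copy of $\eta$ in $\bigwedge^2P_i$. So the image of the displayed element is a product of volume forms on the spaces $P_i$, $i<\lfloor d/2\rfloor$. This is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}(b)]
By Lemma \ref{l3.3}, the image of $\overline\varphi_\lambda$ is isomorphic to the module in Proposition \ref{p2.4}. By \eqref{eq4}, its dimension is at least $\dim\overline S/\overline I_\lambda$. The inclusion $\overline I_\lambda\subset\ker\overline\varphi_\lambda$ is therefore an equality.
\end{proof}

\medskip
\noindent\textbf{Step 4. Gluing the varieties $Z_p$.}

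The partial sums of the sequence defining $Z_p$ are
\[
d_j^{\,p}=\max\big(0,\,N+p(j-r)\big).
\]
By Theorem \ref{t1.3}, the ideal $I(Z_p)$ is generated by the $\Delta^{(l)}$ with $\Delta$ a $j$-minor and $l<d_j^{\,p}$, and
\begin{equation}\label{eq5}
H_{Z_p}(z)=H_{r-u_p-1}^{\,c_p}\,H_{r-u_p}^{\,p-c_p}\,H_m^{\,N-p}.
\end{equation}

\begin{lemma}\label{l3.4}
As a set, $J_k(\cL_r)$ is the union of the $Z_p$ with $N/r\le p\le N$. Moreover, $Z_N=P_k(\cL_r)$.
\end{lemma}
\begin{proof}
Each $Z_p$ lies in $J_k(\cL_r)$ because $d_r^{\,p}=N$. Conversely, suppose that the exponents of $X(t)$ satisfy $\gamma_1+\dots+\gamma_r\ge N$. Let $p$ be minimal with $\sum_{i\le r}\min(\gamma_i,p)\ge N$. Then $N/r\le p\le N$, and $p\le\gamma_r$ by minimality. For $j\le r$,
\[
\gamma_1+\dots+\gamma_j\ge\sum_{i\le j}\min(\gamma_i,p)\ge N-(r-j)p.
\]
For $j>r$ the same bound holds, since $\gamma_i\ge p$ for $i>r$. Hence $X(t)\in Z_p$.

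If $p<N$, then $d^{\,p}_{r-1}>0$. So the jets with $\operatorname{rank}X^{(0)}=r-1$ form a nonempty open subset of $Z_N$. They are also dense in $P_k(\cL_r)$.
\end{proof}

Together with \eqref{eq5}, this proves part (1) of the main theorem. Now let $U_p$ be the reduced union of the $Z_{p'}$ with $p'\le p$.

\begin{lemma}\label{l3.5}
Let $N/r\le p<N$. Then $I(U_p)+I(Z_{p+1})=I(Y_{\epsilon'})$, where $\epsilon'$ is obtained from the sequence defining $Z_p$ by raising its last $m-r$ entries from $p$ to $p+1$.
\end{lemma}
\begin{proof}
The $j$th partial sum of $\epsilon'$ is $\max(d_j^{\,p},d_j^{\,p+1})$. It equals $d_j^{\,p}$ for $j\le r$ and $d_j^{\,p+1}$ for $j\ge r$. By Theorem \ref{t1.3},
\[
I(Y_{\epsilon'})=I(Z_p)+I(Z_{p+1})\supset I(U_p)+I(Z_{p+1}).
\]
The generators of $I(Y_{\epsilon'})$ with $j\ge r$ lie in $I(Z_{p+1})$. Those with $j\le r$ lie in $I(U_p)$, because $d_j^{\,p'}\ge d_j^{\,p}$ for $p'\le p$.
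\end{proof}

By Theorem \ref{t1.3}, $H_{Y_{\epsilon'}}$ is obtained from \eqref{eq5} by replacing one factor $H_m$ with $H_r$. The exact sequence
\[
0\to K[U_{p+1}]\to K[U_p]\oplus K[Z_{p+1}]\to K[Y_{\epsilon'}]\to0
\]
gives $H_{U_{p+1}}=H_{U_p}+H_{Z_{p+1}}-H_{Z_p}H_r/H_m$. Summing over $p$, we obtain
\[
H_{U_N}=H_{Z_N}+\Big(1-\frac{H_r}{H_m}\Big)\sum_{N/r\le p<N}H_{Z_p}.
\]
By Lemma \ref{l3.4} and \eqref{eq5}, this is part (2).

\medskip
\noindent\textbf{Step 5. Reducedness.}

For $k=0$, $r=1$ or $r=m$, the jet ideal is the prime ideal of $Z_N$ given by Theorem \ref{t1.3}. The next two lemmas complete the proof of part (3).

\begin{lemma}
For $r\ge2$, the scheme $J_1(\cL_r)$ is reduced.
\end{lemma}
\begin{proof}
Take $\lambda=(2^{r-1})$. Then $Q=S/I_\lambda^{\le r}$ is the coordinate ring of $J_1(\cL_r)$, and $S/I_\lambda=K[Z_2]$. The ideal $\mathfrak a\subset Q$ of $Z_1=\cL_{r-1}\times M$ is generated by the $(r-1)$-minors of $X^{(0)}$. By Lemma \ref{l3.4}, we must show that $\mathfrak a\to S/I_\lambda$ is injective.

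Let $C\subset\mathfrak a$ be the image of the ideal generated by these minors in $K[X^{(0)}]=\Sym(E\otimes t)$. It injects into $S/I_\lambda$, because $Z_2$ dominates $\cL_r$. All these objects are functorial, so we may transpose.

By Lemma \ref{l3.2}, $\overline Q\to\overline S/\overline I_\lambda$ is a map of $\fg[t]$-modules. We have $\overline{\mathfrak a}=U(\overline E\otimes1)\overline C$, and $\overline C$ is a sum of simple $\fl$-modules $C_i$. Since $\overline E\otimes t^2$ acts as zero on $\overline Q$, the space $\fl\otimes t$ kills the image of $\Sym(\overline E\otimes t)$. Hence so does $\overline E^{\,*}\otimes1$. Thus $\overline{\mathfrak a}$ is the sum of the highest weight $\fg$-modules $U(\fg)C_i$.

The highest weight vector $v=(f\otimes t)^{r-1}\in\overline C$ satisfies
\[
r\,fv=[w^{-(2r-1)}]F^r=0,
\]
since $\sigma_r=2r-2$. The other negative simple root vectors lie in $\fl$ and act nilpotently on $v$. So $U(\fg)v$ is finite-dimensional, and $\fg$ acts locally finitely on $U(\fg[t])v\supset\overline{\mathfrak a}$.

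Each $U(\fg)C_i$ is therefore a finite-dimensional simple module, with $C_i$ as its space of $\overline E^{\,*}$-invariants. As $\overline{\mathfrak a}$ is a direct sum of some of these modules, every nonzero $\fg$-submodule of it has nonzero intersection with $\overline C$. Since $\overline C$ injects into $\overline S/\overline I_\lambda$, so does $\overline{\mathfrak a}$.
\end{proof}

\begin{lemma}
For $k\ge2$ and $1<r<m$, the scheme $J_k(\cL_r)$ is not reduced.
\end{lemma}
\begin{proof}
Let $\Delta_j$ be the leading principal $j$-minor, and put $\psi=\Delta_{r-1}^{(1)}\Delta_{r+1}^{(2N-2)}$. The first factor vanishes on $Z_p$ for $p\le N-2$, and the second for $p\ge N-1$. So $\psi$ is nilpotent on $J_k(\cL_r)$.

Over $K[\theta]/(\theta^2)$, put $g=t^{N-2}(t-\theta)$ and
\[
X(t)=\diag(1,\dots,1,\,t+\theta,\,g,\,g,\,0,\dots,0),
\]
with $r-2$ ones. We have $(t+\theta)g=t^N$ and $g^2=t^{2N-3}(t-2\theta)$. As $N\ge3$, this is a point of $J_k(\cL_r)$. At this point $\psi=-\theta\ne0$.
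\end{proof}

\medskip
\noindent\textbf{Step 6. Multiplicities.}

Let $1<r<m$. The scheme is generically smooth along $Z_N$, and $\binom{N}{c_N}=1$. So fix $p<N$, and put $u=u_p\ge1$ and $c=c_p$. Let $X_0$ be the diagonal matrix defining $Z_p$. Its $(r\pm1)$-minors generate the ideals $(t^{N\pm p})$, so it lies in no other $Z_{p'}$. Hence $Z_p$ is a component.

Let $\mathcal B$ be the coordinate ring of the scheme of pairs $(\xi,\zeta)$ of monic polynomials in $t$, of degrees $c$ and $p-c$, such that $\xi^{u+1}\zeta^u=t^N$. In characteristic zero, this equation is equivalent to
\[
t\big((u+1)\xi'\zeta+u\xi\zeta'\big)=N\xi\zeta .
\]
Comparing coefficients gives $p$ weighted homogeneous equations, of degrees $1,\dots,p$, in variables of degrees $1,\dots,c$ and $1,\dots,p-c$. Their only solution over $K$ is the origin. So $\mathcal B$ is a local Artin complete intersection, and
\[
\dim_K\mathcal B=\frac{p!}{c!\,(p-c)!}=\binom pc .
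\]
Part (4) now follows from the next proposition.

\begin{prop}
The completed local ring of $J_k(\cL_r)$ at $X_0$ is a power series ring over $\mathcal B$.
\end{prop}
\begin{proof}
Let $(R,\mathfrak m)$ be a local Artin $K$-algebra with residue field $K$. We describe the matrices $X$ over $R[[t]]$ which reduce to $X_0$ and whose $r$-minors vanish modulo $t^N$. Passing to the Schur complement of the invertible leading block only removes free parameters. So we may assume that $r=u+1$ and $X_0=\diag(t^c,t^p,\dots,t^p)$, with $m\ge u+2$.

Over $R((t))$, there is a unique factorization
\[
X=A\diag(x,\,gY)\,B .
\]
Here $x$ is the first diagonal entry, $g$ is a scalar, $Y$ has first diagonal entry $1$, and $A,B$ are lower and upper block unitriangular, with $B=A^T$ in cases (S) and (A). Modulo $\mathfrak m$, the matrices $A,B$ are identity matrices and $Y=\diag(1,\dots,1)$.

We claim that $y=(A,B,Y)$ has entries in $R[[t]]$. An $r$-minor that uses a row or column of the first block equals $xg^u$ times a polynomial in $y$. Divide all such minors by the leading principal one, which is $t^N$ times a unit of $R[[t]]$. The quotients form a rational map $\Psi$, regular at the constant point $y\bmod\mathfrak m$, such that $\Psi(y)$ has entries in $R[[t]]$.

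The differential of $\Psi$ at that point is injective. Indeed, $Y$ has at least $u+1$ diagonal entries. So any off-diagonal entry of $A$ or $B$ can be completed to such a minor by $u$ of them, and any off-diagonal entry of $Y$ by $x$ and $u-1$ of them. The linear part of the resulting quotient is that entry, up to sign. The linear parts of the principal quotients span the differences of the diagonal entries of $Y$, the first of which is fixed.

If the polar part $y_-$ has coefficients in $\mathfrak m^i$ with $i\ge1$, then
\[
\Psi(y)\equiv\Psi(y-y_-)+d\Psi(y_-)\pmod{\mathfrak m^{i+1}}.
\]
Taking polar parts shows that $y_-$ has coefficients in $\mathfrak m^{i+1}$. By induction $y_-=0$, which proves the claim.

The ideal of $r$-minors of $X$ is therefore $(xg^u,g^{u+1})$. It lies in $(t^N)$ exactly when $xg^u$ is $t^N$ times a unit and $g/x\in R[[t]]$. By Weierstrass preparation, this means that $x$ and $g/x$ are unit multiples of $\xi$ and $\zeta$, for a unique $R$-point $(\xi,\zeta)$ of $\mathcal B$. Conversely, every such point, together with any $A,B,Y$ and units having the prescribed reductions, gives a matrix $X$ of the required kind.

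The polynomials $\xi$ and $\xi^2\zeta$ divide $t^N$, and they generate the ideals of $1$-minors and $2$-minors of $X$. So $(\xi,\zeta)$ depends only on $X\bmod t^N$. This defines a morphism from the formal neighborhood of $X_0$ in $J_k(\cL_r)$ to $\operatorname{Spec}\mathcal B$. It is formally smooth, because $A$, $B$, $Y$ and the units lift along any surjection of Artin algebras.
\end{proof}

\begin{thebibliography}{FKM}

\bibitem[CXZ]{CXZ} Y. Chen, Y. Xu and H. Zuo, \emph{Hilbert series of second order jets of determinantal varieties}, arXiv:2507.00681.

\bibitem[CZ]{CZ} Y. Chen and H. Zuo, \emph{On jet schemes of determinantal varieties}, arXiv:2506.22898.

\bibitem[CH]{CH} A. Conca and J. Herzog, \emph{On the Hilbert function of determinantal rings and their canonical module}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem[DS]{DS} E. De Negri and E. Sbarra, \emph{On jet schemes of pfaffian ideals}, arXiv:1901.09602.

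\bibitem[Do]{Do} R. Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[DF]{DF} I. Dumanski and E. Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, arXiv:1912.07988.

\bibitem[FeL]{FeL} B. Feigin and S. Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem[FKM]{FKM} E. Feigin, A. Khoroshkin and I. Makedonskyi, \emph{Peter--Weyl, Howe and Schur--Weyl theorems for current groups}, arXiv:1906.03290.

\bibitem[FoL]{FoL} G. Fourier and P. Littelmann, \emph{Tensor product structure of affine Demazure modules and limit constructions}, Nagoya Math. J. 182 (2006).

\bibitem[GJS]{GJS} S. R. Ghorpade, B. Jonov and B. A. Sethuraman, \emph{Hilbert series of certain jet schemes of determinantal varieties}, Pacific J. Math. 272 (2014).

\bibitem[Jo]{Jo} B. Jonov, \emph{Initial complex associated to a jet scheme of a determinantal variety}, J. Pure Appl. Algebra 215 (2011).

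\bibitem[Ka]{Ka} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, \emph{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. USA 78 (1981).

\bibitem[KS1]{KS1} T. Ko\v sir and B. A. Sethuraman, \emph{Determinantal varieties over truncated polynomial rings}, J. Pure Appl. Algebra 195 (2005).

\bibitem[KS2]{KS2} T. Ko\v sir and B. A. Sethuraman, \emph{A Groebner basis for the $2\times2$ determinantal ideal mod $t^2$}, J. Algebra 292 (2005).

\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann and P. Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002).

\bibitem[LS]{LS} A. R. Linshaw and B. Song, \emph{Standard monomials and invariant theory for arc spaces} I, II, arXiv:2108.06864, arXiv:2108.08989.

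\bibitem[Na1]{Na1} K. Naoi, \emph{Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture}, Adv. Math. 231 (2012).

\bibitem[Na2]{Na2} K. Naoi, \emph{Demazure modules and graded limits of minimal affinizations}, Represent. Theory 17 (2013).

\bibitem[Na3]{Na3} K. Naoi, \emph{Tensor products of Kirillov--Reshetikhin modules and fusion products}, Int. Math. Res. Not. (2017), arXiv:1604.02577.

\bibitem[SS]{SS} S. V Sam and A. Snowden, \emph{Introduction to twisted commutative algebras}, arXiv:1209.5122.

\bibitem[SO]{SO} \emph{A first fundamental theorem for special orthogonal arcs}, preprint, arXiv:2612.39983.

\bibitem[Tr]{Tr} M. Trevisiol, \emph{Normality of closure of orthogonal nilpotent symmetric orbits}, arXiv:2105.08680.

\bibitem[We]{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\bibitem[XZ]{XZ} Y. Xu and H. Zuo, \emph{Hilbert series of jet schemes of determinantal varieties}, arXiv:2611.40141.

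\end{thebibliography}

\end{document}
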